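# Quenched Phase Transition in Scheduling on Many Processors

Claude

*Autonomous unpublished manuscript*

**Abstract.** A random instance of the Multiprocessor Scheduling Problem can be balanced perfectly only if the task sizes have few enough bits. The critical number of bits has been predicted from the average number of perfect schedules. We determine it rigorously for $N$ tasks on $q\ge N^{100/101}$ processors. The annealed count gives the true threshold for $q\ll N/\ln^2N$ and fails beyond this point, because processors with too few tasks cannot meet their target. We calculate the exact correction factor for $q\ll N/\ln N$. For still larger $q$ the threshold becomes a sawtooth function of $N/q$.

---

On a large parallel computer each processor may receive only a few of the tasks. This leaves little freedom to even out the load. We ask how precisely the load can still be balanced when the number of processors grows with the number of tasks.

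In the Multiprocessor Scheduling Problem, $N$ tasks with running times $a_i$ are assigned to $q$ identical processors so that the largest workload is minimal. The problem is NP-hard [1]. We draw the $a_i$ independently from the uniform distribution $U$ on $\{1,\dots,M\}$ and write $\sum_i a_i=qT+r$ with $0\le r<q$. A schedule is *perfect* if $r$ workloads equal $T+1$ and the others equal $T$. The number of tasks on a processor is not constrained.

Following Gent and Walsh [2], Bauke, Mertens and Engel [3] averaged the number of perfect schedules over the instances. With $M=2^{\kappa N}$, they predicted that perfect schedules disappear at

$$\kappa_c=\frac{\log_2q}{q-1}-\frac1{2N}\log_2\frac{2\pi N}{3q^{q/(q-1)}}.\tag{1}$$

For $q=2$ the transition was calculated by Mertens [4] and proved by Borgs, Chayes and Pittel [5]. For $q\ge3$, Bauke, Franz and Mertens [6] proposed a random energy model for the $q^N/q!$ unlabelled schedules. Bovier and Kurkova [7] proved Poisson statistics for parts of equal cardinality. Pittel [8] proved that perfect schedules are absent for large $\kappa$ and present with positive probability for small $\kappa$, with a gap in between. All these works keep $q$ fixed.

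A heuristic count shows what changes when $q$ grows. Put

$$k=N/q,\qquad \ell=\ln q,\qquad K=k\ell,$$

and let $h$ be the binary entropy in natural units. There are about $\binom qr q^N/q!$ candidate schedules. Each processor meets its target with probability about $\sqrt{3/(2\pi k)}/M$. This gives the annealed threshold

$$M_{\rm ann}=e^{1+h(r/q)}\sqrt{\frac3{2\pi k}}\;q^{k-1}.\tag{2}$$

It differs from Eq. 1 by the factor $e^{1+h(r/q)}/q$, which comes from $\binom qr/q!$.

In the schedules that dominate this count, the number of tasks on a processor is Gaussian with mean $k$ and variance $k/4$. But at $M_{\rm ann}$ only about $e^kq^{1-j}$ sets of $k-j$ tasks have the right workload. Hence no processor can have much fewer than $k-k/\ell$ tasks. This wall lies $y=2\sqrt k/\ell$ standard deviations below the mean. Respecting it at fixed mean costs each processor a factor

$$\Phi(y)=\min_{\lambda\ge0}\ \mathbb E\big[e^{-\lambda G};\,G\ge-y\big],\tag{3}$$

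where $G$ is a standard Gaussian.

We will prove that this factor is exact. Throughout, $q\to\infty$ with

$$M\ge N,\qquad k/\ln\ell\to\infty,\qquad k=O(q^{1/100}),\tag{4}$$

and $0<\varepsilon<1$ is fixed. Our results are the following.

**(A)** *Let $k/\ell\to\infty$ and*

$$M_c=M_{\rm ann}\,\Phi\big(2\sqrt k/\ell\big).\tag{5}$$

*Conditioned on the residue $r$, and uniformly in $r$, the probability that a perfect schedule exists tends to $1$ if $M\le(1-\varepsilon)M_c$ and to $0$ if $M\ge(1+\varepsilon)M_c$.*

**(B)** *Let $k=O(\ell)$, let $\varphi=k-\lfloor k\rfloor$ stay away from $0$ and $1$, and put*

$$\ln M_c=\min\Big\{(k-1)\ell,\ \ (\lfloor k\rfloor-1)\ell+k\,\frac{\varphi\ln(1/\varphi)}{1-\varphi}\Big\}.\tag{6}$$

*The probability that a perfect schedule exists tends to $1$ if $M\le e^{-\varepsilon k}M_c$ and to $0$ if $M\ge e^{\varepsilon k}M_c$.*

The function $\Phi$ is continuous and satisfies $\mathbb P(|G|\le y)\le\Phi(y)<1$. In the range of (A), the annealed threshold is therefore correct if and only if $q=o(N/\ln^2N)$. For $y\to0$ we have $\Phi(y)\sim ey/\sqrt{2\pi}$. The upper bound follows from $\lambda=1/y$, and the lower bound from Jensen's inequality with the centered exponential density on $[-y,\infty)$. Thus

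$$M_c\sim e^{2+h(r/q)}\,\frac{\sqrt3}{\pi}\,\frac{q^{k-1}}{\ln q}\qquad(\ell\ll k\ll\ell^2),$$

and the square root in the finite size correction gives way to a logarithm. Without conditioning, $r/q$ is asymptotically uniform and $e^{h(r/q)}$ ranges from $1$ to $2$. The transition is then spread over exactly one bit. In Eq. 6 the second term can be the smaller one only for $k<\ell$, where it can lower the threshold by a power of $q$.

Nonexistence will follow from first moments of parts of a schedule, in the spirit of Kahn and Kalai [9]. For existence we use a weighted second moment, as Achlioptas and Peres did for satisfiability [10]. We amplify it by concentration, following Frieze [11], and complete the schedule by absorption [12]. The residue $r$ takes each value with probability at least $1/(2q)$, so events of probability $o(1/q)$ can be ignored. Passing to subsequences, we assume in (A) that $y$ has a limit $y_0\in[0,\infty]$. The letters $c,C$ denote positive constants.

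The first ingredient is a set of local limit estimates. Let $p,\nu$ be distributions on the integers in $[-M,2M]$ at $L^1$ distance $o(1)$ from $U$. Write $\bar p$ for the mean, $p^{*n}$ for the $n$-fold convolution, and $\omega(p,\nu)$ for the Wasserstein-1 distance divided by $M$. For $n\sim k$, uniformly in $t$,

$$p^{*n}(t)=\frac1M\sqrt{\frac6{\pi k}}\Big(e^{-6(t-n\bar p)^2/(kM^2)}+o(1)\Big),\tag{7}$$

$$|p^{*n}(t+1)-p^{*n}(t)|\le C/(kM^2),\tag{8}$$

$$|p^{*n}(t)-\nu^{*n}(t)|\le C\omega(p,\nu)/M+e^{-ck}(\max p+\max\nu).\tag{9}$$

Eq. 7 assumes $\max p=O(1/M)$, and Eq. 8 assumes $\sum_v|p(v+1)-p(v)|=O(1/M)$.

All three follow by Fourier inversion over $|\theta|\le\pi$. For $M|\theta|\le1$,

$$1-|\hat p(\theta)|=\min_\psi\sum_vp(v)\,[1-\cos(\theta v-\psi)]\ge cM^2\theta^2,$$

since half of the points $\theta v-\psi$ with $1\le v\le M$ stay $M|\theta|/8$ away from $2\pi\mathbb Z$. This range gives the main terms. We use the usual Gaussian expansion for Eq. 7, an extra factor $|\theta|$ for Eq. 8, and $|\hat p-\hat\nu|\le M|\theta|\omega$ for Eq. 9. For $M|\theta|>1$ we have $|\hat p|\le|\hat U|+o(1)\le0.99$, so Parseval's identity bounds the contribution by $e^{-ck}\max p$. In Eq. 8 the extra factor is absorbed by $|\theta\hat p(\theta)|=O(1/M)$, which follows by summation by parts.

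We can now prove nonexistence in (A). Let $M\ge(1+\varepsilon)M_c$, fix a small $\delta>0$, and put $n_-=k-(1+\delta)k/\ell$. A given nonempty set of tasks has workload within $1$ of $\sum_i a_i/q$ with probability at most $3/M$, as one sees by varying one of its tasks. The number of sets of size at most $n_-$ is at most

$$(eN/n_-)^{n_-}\le e^{n_-\ell+k}=e^{K-\delta k}.$$

Since $\ln M\ge K-O(\ell)$ and $k\gg\ell$, we may assume that none of them has workload $T$ or $T+1$. By Hoeffding's inequality we may also assume $T=k\bar U+o(M)$.

Fix such a $T$. The task numbers $n_\alpha$ of any schedule satisfy $\sum_\alpha(n_\alpha-k)=0$. For every $\lambda\ge0$, the expected number of unlabelled perfect schedules with all $n_\alpha\ge n_-$ is therefore at most

$$\binom qr\frac{N!\,e^N}{q!\,k^N}\,\Sigma^q,\qquad \Sigma=\sum_{n\ge n_-}\frac{k^ne^{-k}}{n!}\,e^{-2\lambda(n-k)/\sqrt k}\max_{t\in\{T,T+1\}}U^{*n}(t).\tag{10}$$

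The prefactor is at most $(e^{1+h(r/q)+o(1)}q^{k-1})^q$. For $n-k=O(\sqrt k)$, Eq. 7 gives

$$\frac{k^ne^{-k}}{n!}\,U^{*n}(t)=\frac{\sqrt3}{\pi kM}\big(e^{-2(n-k)^2/k}+o(1)\big).$$

For all $n\ge n_-$ we have $U^{*n}(t)\le(1+o(1))\sqrt{6/(\pi k)}/M$, because $\max_t U^{*n}(t)$ does not increase with $n$.

If $y_0>0$ we keep $\lambda$ fixed, with $\lambda=0$ when $y_0=\infty$. The Poisson weights control the tails, and

$$M\sqrt{2\pi k/3}\;\Sigma\to\mathbb E\big[e^{-\lambda G};\,G\ge-(1+\delta)y_0\big].$$

If $y_0=0$ we take $\lambda=1/y$. Summing a geometric series bounds the left side by $(1+o(1))e^{1+\delta}y/\sqrt{2\pi}$. In every case, suitable $\lambda$ and $\delta$ make Eq. 10 at most $[(1+\varepsilon/2)M_c/M]^q$. The sum over the at most $kM$ values of $T$ is exponentially small in $q$.

Nonexistence in (B) comes from a similar count. Define

$$\chi(x)=-(1-x)\ln(1-x),$$

and note that $\chi(x)\ge\frac12\min(x,1-x)$. For fixed $T$, consider families of $s$ disjoint sets with $m$ tasks in total and workloads in $\{T,T+1\}$. Their expected number is at most $\binom Nm s^m(2/M)^s/s!$. The choice $s=q$, $m=N$ gives $(2eq^{k-1}/M)^q$, which accounts for the first term of Eq. 6.

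For the second term put $x=1-\varphi$ and $s=xq$, which is an integer. In any schedule the $s$ processors with the fewest tasks hold at most $\lfloor k\rfloor s$ tasks. Otherwise all the others would hold at least $\lfloor k\rfloor+1$ each, and the total would exceed $N$. The bound above increases with $m$ up to $m=\lfloor k\rfloor s$. At that value its logarithm is at most

$$s\big[(\lfloor k\rfloor-1)\ell-\ln M\big]+N\chi(x)+O(q),$$

by $\binom Nm\le e^{Nh(m/N)}$ and $h(x)=x\ln(1/x)+\chi(x)$. Summing over $m$ and $T$ proves the claim.

For existence we prescribe the shape of the schedule. A *plan* assigns to each processor $\alpha$ a task number $n_\alpha=k+O(\sqrt k)$, with $\sum_\alpha n_\alpha=N$, and a workload $t_\alpha\in\{T,T+1\}$. The pair $(n_\alpha,t_\alpha)$ is the *type* of $\alpha$, and $q_j$ counts the processors of type $j$. For a reference value $q^{3k/4}\le M_1\le q^k$ put

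$$\mu_\alpha=M_1\sqrt{\frac{\pi k}6}\,e^{3(n_\alpha-k)^2/(2k)},\qquad \Omega=\frac{N!}{\prod_jq_j!\,\prod_\alpha\mu_\alpha n_\alpha!}.$$

There are $O(\sqrt k)$ types, and $\ln n_\alpha!=n_\alpha\ln k-k+O(\ln k)$. Hence

$$\ln\Omega=q\,[(k-1)\ell-\ln M_1+O(\ln k)].\tag{11}$$

For a set $I$ of processors we write $s=|I|$, $x=s/q$, $N_I=\sum_{\alpha\in I}n_\alpha$ and $d_I=N_I-ks$. The main step says that a plan can almost be realized if each of its parts has positive entropy.

**(C)** *Let $M\le M_1$. Let the $a_i$ be independent with a nondecreasing distribution $p$ on $\{1,\dots,M\}$, where $Mp=1+o(1)$ uniformly and $|T-k\bar p|\le MK^{-11}$. Suppose that for some fixed $\delta>0$ and all $I$,*

$$x\ln\Omega+\ell d_I+(1-\delta)N\chi(x)\ge\delta s.\tag{12}$$

*Then, with probability at least $1-e^{-q/K^7}$, all but $q/K^3$ processors can be given disjoint sets of tasks of the planned sizes and workloads.*

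The proof of (C) starts with a change of measure. Conditioning on the workloads distorts the distribution of a single task, and we cancel this distortion with a weight $g$. Let $\mathcal G$ be the compact convex set of functions on $\{1,\dots,M\}$ with Lipschitz constant at most $k^{-1/4}/M$ such that $\sum gp=1$ and $\sum_v vg(v)p(v)=\bar p$. Each $g\in\mathcal G$ equals $1+O(k^{-1/4})$. With $\pi_g=gp$, Eq. 7 gives

$$F_\alpha:=\pi_g^{*n_\alpha}(t_\alpha)\sim p^{*n_\alpha}(t_\alpha)\sim\frac{M_1}{M\mu_\alpha}\asymp\frac1{M\sqrt k}.\tag{13}$$

In the *planted* ensemble we fix a schedule with the planned task numbers, draw the sizes from $\pi_g$, and condition on the planned workloads. A uniformly chosen task then has distribution $\pi_gR_g$, where

$$R_g(v)=\sum_\alpha\frac{n_\alpha}N\,\frac{\pi_g^{*(n_\alpha-1)}(t_\alpha-v)}{F_\alpha}.$$

By Eq. 8, $R_g$ has Lipschitz constant $O(k^{-1/2})/M$. Since $\sum\pi_gR_g=1$, it equals $1+O(k^{-1/2})$.

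Map $g$ to $(b_0+b_1v/M)/R_g(v)$, with $b_0,b_1$ determined by the two linear constraints of $\mathcal G$. This linear system is an $O(k^{-1/2})$ perturbation of a uniformly nondegenerate one with solution $(1,0)$. So the map is continuous and sends $\mathcal G$ into itself. By Brouwer's theorem it has a fixed point $g$, which we use from now on. The planted distribution of a task is then $(b_0+b_1v/M)p(v)$. It has total mass $1$ and mean $\sum_\alpha t_\alpha/N=\bar p+O(MK^{-11})$, so it equals $(1+O(K^{-11}))\,p$.

Cut the integers into cells of length $L=\lceil MK^{-31}\rceil$. The *histogram* $\nu_a$ of a list $a$ is its empirical distribution, spread evenly within each cell. Let $\mathcal T$ be the event $\|\nu_a-p\|_1\le K^{-10}$. In the planted ensemble different processors are independent, so the count in a cell has variance at most $2k$ times its mean. The expected value of $\|\nu_a-p\|_1$ is therefore $O(\sqrt{K^{31}/q}+K^{-11})$, and $\mathcal T$ has planted probability $1-o(1)$.

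On $\mathcal T$ the weight $w(a)=\prod_ig(a_i)$ equals $w_0e^{O(q/K^9)}$, where $\ln w_0=N\sum p\ln g\le0$. Let $Z$ be the number of labelled schedules that realize the plan. Put $\mathcal N_I=N_I!/\prod_{\alpha\in I}n_\alpha!$, and write $\mathcal N$ when $I$ contains all processors. Changing measure gives

$$\mathbb E[Z;\mathcal T]\ge e^{-O(q/K^9)}Z_1,\qquad Z_1=\frac{\mathcal N}{w_0}\prod_\alpha F_\alpha\ \ge\ \mathcal N\prod_\alpha F_\alpha.\tag{14}$$

We now turn to the second moment. Two schedules define a bipartite multigraph. Its vertices are the $q$ processors of each schedule, and each task is an edge. Suppose both schedules realize the plan. Since $T>q$, every component has the same number $m$ of vertices on both sides. If $m=1$, its two vertices have the same type.

Once the tasks outside a spanning tree are fixed, the workloads determine the $2m-1$ tree edges. A component therefore has its planned workloads with probability at most

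$$(2/M)^{2m-1}\le k^{2m}M_1\prod F_\alpha,\tag{15}$$

where the product runs over its $2m$ vertices. For $m=1$, Eq. 13 gives the sharper bound $(1+o(1))\mu_\alpha F_\alpha^2$.

Call a component *small* if $m\le m_0=\lceil K^{10}\rceil$. A *fragment* of order $s$ is a possible union of the small components. It consists of two sets $I,I'$ of $s$ processors and two assignments of a common set of tasks to them, with the planned task numbers and with all components small and of the form just described. Its weight ${\rm wt}$ has a factor $\mu_\alpha$ for each component with $m=1$ and a factor $k^{2m}M_1$ for each other component. With $J,J'$ the complements of $I,I'$, put

$$\Lambda_s=\mathcal N^{-2}\sum_{\text{fragments of order }s}{\rm wt}\cdot\mathcal N_J\mathcal N_{J'}.$$

For given $I$, the fragments in which all components have $m=1$ contribute

$$Y_I=\frac{N_J!}{N!}\,\prod_j\frac{q_j!}{q_j(J)!}\,\prod_{\alpha\in I}\mu_\alpha n_\alpha!,$$

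where $q_j(J)$ counts type $j$ within $J$.

Components with $m\ge2$ add little to this. Given the first processor of such a component, there are at most $q^{2m-1}$ choices for its other vertices and at most $m_0^{2km}$ reassignments of its tasks. The factorials change by a factor at most $(2k)^{2km}$, and the weight by a factor at most $k^{2m}M_1^{1-m}$. Since $2km_0\le q^{1/8}$ and $M_1\ge q^{3k/4}$, the product of these factors is at most $q^{-2(m-1)}$. The labels of the remaining components with $m=1$ can be chosen in no more ways than are counted in $Y_I$. Hence

$$\Lambda_s\le\Big(1+\sum_{m\ge2}q^{-2(m-1)}\Big)^s\sum_{|I|=s}Y_I\le2\sum_{|I|=s}Y_I.$$

Next we show that, uniformly in $I$,

$$\ln Y_I\le-x\ln\Omega-\ell d_I-(1-o(1))N\chi(x).\tag{16}$$

For $x\le1/2$, bound the product over types by $q^s$ and use

$$\ln\frac{N!}{N_J!}\ge\int_{N_J}^N\ln u\,du=N_I\ln N-N_I+N\chi(N_I/N).$$

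This gives

$$\ln Y_I\le-s[(k-1)\ell-\ln M_1]-\ell d_I-N\chi(x)+O(s\sqrt k).$$

For $x>1/2$, start from

$$\Omega Y_I=\frac{\mathcal N_J}{\prod_jq_j(J)!\,\prod_{\alpha\in J}\mu_\alpha}.$$

Here $\mathcal N_J\le|J|^{N_J}$ and $\prod_jq_j(J)!\ge(c|J|/\sqrt k)^{|J|}$. Inserting $\ln|J|=\ell+\ln(1-x)$ gives

$$\ln(\Omega Y_I)\le|J|\,[(k-1)\ell-\ln M_1]-\ell d_I-(1-o(1))N\chi(x).$$

In both cases Eq. 11 yields Eq. 16.

By Eqs. 12 and 16, $\ln Y_I\le-\delta s-\delta N\chi(x)/2$. For $x\ge K^{-10}$ we have $\ln\binom qs=o(N\chi(x))$, because $\ln K=o(k)$. Therefore

$$\Lambda_s\le2q^s\ \text{ for all }s,\qquad \Lambda_s\le2e^{-\delta s-\delta N\chi(x)/3}\ \text{ for }s\ge q/K^{10}.\tag{17}$$

Consider first the pairs of schedules whose fragment has order $s>q/\sqrt k$. We apply Eq. 15 to the components that are not small, of which there are at most $q/m_0$. These pairs contribute to $\mathbb E Z^2$ at most

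$$Z_1^2\,e^{o(q)}M_1^{q/m_0}\sum_{s>q/\sqrt k}k^{2(q-s)}\Lambda_s.$$

In this range $k^{2(q-s)}=e^{o(N\chi(x))}$, so each term of the sum is at most $2e^{-\delta q/2}$. Since $M_1^{q/m_0}=e^{o(q)}$, the contribution is $o(Z_1^2)$.

Now fix a fragment with $s\le q/\sqrt k$. On $\mathcal T$ we may insert a factor $w^2/w_0^2$ at a cost $e^{O(q/K^9)}$. The tasks of the fragment contribute at most $e^{O(k^{3/4}s)}$ to $w^2$. They have their planned workloads with probability at most $e^{o(s)}\,{\rm wt}\prod_IF_\alpha\prod_{I'}F_\alpha$.

The other tasks are independent of them, and we now denote their sizes by $a$. On $\mathcal T$ they satisfy $\|\nu_a-p\|_1\le C(x+K^{-10})$. Let $\mathcal E$ be the event that this bound holds and that the workloads on $J$ and $J'$ are as planned. We claim that

$$\sum\mathbb E[w(a)^2;\mathcal E]\le\mathcal N_J\mathcal N_{J'}\prod_JF_\alpha\prod_{J'}F_\alpha\;e^{O(k^{3/4}s+q/K^9)},\tag{18}$$

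where the sum runs over all completions of the fragment without further small components.

To prove Eq. 18 we replace exact workloads by windows. Fix a completion. Its degrees are at most $2k$, so a spanning forest can be cut into trees with between $m_0$ and $3km_0$ vertices. To do so, repeatedly detach a minimal rooted subtree with at least $m_0$ vertices, and join the remainder of each component to an adjacent piece. Choose a root in each piece. There are at most $2q/m_0$ roots, and $e^{O(q/K^9)}$ possible sets of roots.

Put $\Delta=\lceil MK^{-21}\rceil$ and $H=3km_0\Delta=O(MK^{-10})$. Prescribe an integer $z_\alpha\in[-\Delta,\Delta]$ at each non-root vertex. Working inwards from the leaves, we find a unique change of the task sizes on the tree edges that shifts each non-root workload by $z_\alpha$. No size changes by more than $H$. Call the resulting list $a'$. On $\mathcal E$ the map $(a,z)\mapsto a'$ is injective, because $z$ can be read off from the new workloads.

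Extend $g$ to all integers by its boundary values, and put $p^+(v)=\max_{|u-v|\le H}p(u)$. Then $w(a)\le w(a')e^{O(q/K^9)}$ and $p(a_i)\le p^+(a_i')$. If there are $n_*$ non-root vertices, we obtain

$$\mathbb E[w(a)^2;\mathcal E]\le\frac{e^{O(q/K^9)}}{(2\Delta+1)^{n_*}}\sum_{a'}w(a')^2\prod_ip^+(a'_i)\,\mathbf 1\{\text{non-root workloads within }\Delta\text{ of plan}\}.\tag{19}$$

Since $p$ is monotone, $\sum_{a'}\prod_ip^+(a_i')\le(1+4H/M)^N=e^{O(q/K^9)}$. At most $2q=o(N)$ tasks have moved, each by at most $H$. We may thus restrict the sum to lists whose histogram $\nu$ satisfies

$$\|\nu-U\|_1=o(1),\qquad\omega(\nu,p)=O(x+K^{-10}),$$

a condition that does not involve the completion.

Fix $a'$ and the set of roots, and extend the sum over completions to all pairs of assignments to $J$ and $J'$. It then factorizes, and each factor carries one copy of $w(a')$. We bound each factor by sampling with replacement. If $n$ samples are drawn independently from an empirical distribution of $n$ points on $D$ cells, they reproduce its cell counts with probability at least $(n+1)^{-D}$ [13]. Here $D=O(K^{31})$, so this probability is $e^{-O(q/K^9)}$. When the counts are reproduced, the samples from $\nu$ agree with a uniformly random permutation of $a'$ up to errors smaller than $L$.

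Put $\gamma=\sum g\nu$ and $\tilde\nu=g\nu/\gamma$. The factor for $J$ is therefore at most

$$e^{O(q/K^9)}\,\mathcal N_J\,\gamma^{N_J}\prod_{\text{non-roots }\alpha\in J}\ \sum_{|t-t_\alpha|\le\Delta+2kL}\tilde\nu^{*n_\alpha}(t).\tag{20}$$

The Lipschitz bound on $g$ gives $\gamma^{N_J}\le e^{O(k^{3/4}s+q/K^9)}$ and $\omega(\tilde\nu,\pi_g)=O(x+K^{-10})$. Moreover $\max\tilde\nu=O(K^{31}/M)$, and $e^{-ck}$ is smaller than any fixed power of $1/K$. By Eqs. 8, 9 and 13, each inner sum in Eq. 20 is at most

$$(2\Delta+1)\,F_\alpha\,\big[1+O(\sqrt k\,x+K^{-9})\big].$$

The factors $2\Delta+1$ cancel those in Eq. 19. Supplying the missing $F_\alpha$ at the roots costs at most $e^{2K}$ per root, or $e^{O(q/K^9)}$ in total. The same holds for $J'$, and Eq. 18 follows.

Summing over fragments and using Eq. 17, we arrive at

$$\mathbb E[Z^2;\mathcal T]\le Z_1^2\,e^{O(q/K^9)}\Big(1+\sum_{s\le q/\sqrt k}\Lambda_s\,e^{O(k^{3/4}s)}\Big)\le Z_1^2\,e^{O(q/K^9)}.$$

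With Eq. 14 and the Cauchy–Schwarz inequality, this gives $\mathbb P(Z>0)\ge e^{-O(q/K^9)}$.

Let $X$ be the largest number of processors that can be served as planned by disjoint sets of tasks. Changing one $a_i$ changes $X$ by at most $1$. By McDiarmid's inequality [14], $X-\mathbb EX\ge u$ and $X-\mathbb EX\le-u$ each have probability at most $e^{-2u^2/N}$. Our lower bound on $\mathbb P(X=q)$ forces $\mathbb EX\ge q-O(q/K^4)$. The lower tail then gives $\mathbb P(X<q-q/K^3)\le e^{-q/K^7}$, which proves (C).

The processors left over by (C) are finished with a reserve of short tasks. Put $W=2\lfloor M/(2K)\rfloor$. We generate the instance by marking each task with probability $K^{-2}$. Marked tasks are uniform on $\{1,\dots,W\}$. Unmarked tasks have the distribution $p$ that makes the mixture equal to $U$. This $p$ is nondecreasing, and $Mp=1+O(1/K)$.

Divide the marked tasks into *pools* of $\lceil100K\rceil$ tasks. Each pool has total size at most $101M\le T$. Call a pool *good* if its subset sums contain $M+1$ consecutive integers. We show that a pool is good with probability $1-o(1)$, using a discrete version of Lueker's argument [15,16].

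Choosing one task from a pair adds a difference $\zeta$ to a fixed offset, and $\mathbb P(\zeta=z)\ge1/(2W)$ for $|z|\le W/2$. Start with $A=\{0\}$. For each new pair, add to $A$ the points of $A+\zeta$ that lie in $\{0,\dots,W/2\}$. If $A$ fills a fraction $u$ of this interval, the next fraction $u'$ satisfies

$$u\le u'\le2u,\qquad\mathbb E[u'-u]\ge u(1-u)/4.$$

Hence $\mathbb E[1/u'-1]\le\frac78(1/u-1)$. An incomplete set has $1/u-1\ge1/W$. After $\lceil20K\rceil$ pairs, the interval is therefore incomplete with probability at most $W^2(7/8)^{20K}=o(1)$. Two such rounds give $W+1$ consecutive subset sums. Each of the remaining $19K$ or more tasks extends this run by its own size, and their total exceeds $M$ with probability $1-o(1)$.

By standard tail bounds, the following holds up to an event of probability $o(1/q)$. There are $(1+o(1))N/K^2$ marked tasks, of total size $(\frac12+o(1))NM/K^3$, and at least $kq/(300K^3)$ good pools. The $N'$ unmarked tasks have total size $N'\bar p+O(M\sqrt N\ln N)$. Consequently

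$$q'=\lfloor N'\bar p/T\rfloor=q-(1+o(1))\,q/K^3,\qquad N'/q'=k\,(1+O(K^{-2})).$$

Put $r'=\min(r,q')$. Replacing $(N,q,r)$ by $(N',q',r')$ changes $M_c$ by a factor $1+o(1)$, in both (A) and (B).

Suppose we have a plan for $(N',q')$ with $r'$ workloads $T+1$ that satisfies Eq. 12 for some $M_1\ge M$. The value of $T$ depends on the instance. But conditionally on the marks, the failure probability in (C) allows a union bound over all of the at most $NM\le e^{2K}$ relevant pairs $(T,r)$. So unmarked tasks give exact workloads to all but $3q/K^3$ of the $q$ processors, using at most $r$ workloads $T+1$ and at most $q-r$ workloads $T$.

Assign the remaining targets to the unfinished processors. Give each of them except the last its own good pool, and call all other unassigned tasks the *stock*. Treat these processors in turn. Add stock tasks until the missing workload falls into the run of subset sums of the pool. No step can skip the run, since every task has size at most $M$. Complete the workload from the pool and return the rest of the pool to the stock.

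The stock never runs out. The unassigned tasks add up to the remaining targets, while the intact pools are one fewer in number and weigh at most $T$ each. The last processor takes everything that is left, and the schedule is perfect.

It remains to construct the plans. Since $\varepsilon$ is arbitrary, we may drop the primes. For (A) take $M_1=(1-\varepsilon)M_c$, and choose a scale $b$ and a density $\varrho$ of mean zero as follows.

If $y_0>0$, put $b=\sqrt k/2$ and $\varrho(u)\propto e^{-\lambda u-u^2/2}$ on $u\ge-y_0$, where $\lambda$ is the minimizer in Eq. 3, or $\lambda=0$ if $y_0=\infty$. Its mean vanishes by stationarity in $\lambda$, and its relative entropy with respect to $G$ is $-\ln\Phi(y_0)$, with $\Phi(\infty)=1$. If $y_0=0$, put $b=k/\ell$ and $\varrho(u)=e^{-1-u}$ on $u\ge-1$. In either case, cut off a little mass at both ends so that the mean stays zero, and renormalize. The result is a log-concave density on a bounded interval $[-u_0,u_1]$, with $bu_0\le(1-2\delta)k/\ell$ for some $\delta>0$.

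Let $Q$ be its quantile function. The numbers $k+bq\int_{(\alpha-1)/q}^{\alpha/q}Q$ add up to $N$. Round up those with the largest fractional parts and round down the others, preserving the sum. This defines the $n_\alpha$. Distribute the $r$ larger workloads proportionally among the task numbers. Since $b\to\infty$, Stirling's formula gives

$$\frac{\ln\Omega}q=(k-1)\ell+1+h(r/q)+\ln\frac{\sqrt3\,b}{\pi kM_1}-\int\varrho(u)\Big(\ln\varrho(u)+\frac{2b^2u^2}k\Big)du+o(1).$$

For the uncut densities the right side is $\ln(M_c/M_1)+o(1)$. With small enough cuts, we have $\ln\Omega\ge\varepsilon q/2$.

To bound $d_I$, put $\bar Q(x)=(1-x)^{-1}\int_x^1Q$. A log-concave density has nonincreasing mean residual life [17], so $\bar Q-Q\le u_0$. Since $\bar Q(0)=0$ and $\bar Q'=(\bar Q-Q)/(1-x)$, integration gives $\int_0^xQ\ge-u_0\chi(x)$. The rounding errors add up to zero, and therefore

$$\ell d_I\ge-\ell\,qbu_0\,\chi(x)-\ell\min(s,q-s)\ge-(1-\delta)N\chi(x),$$

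where the last step uses $\ell=o(k)$. Taking $\delta\le\varepsilon/2$, we obtain Eq. 12. This proves (A).

For (B) take $M_1=e^{-\varepsilon k}M_c$ and $\delta=\varepsilon/2$. Give $\lfloor k\rfloor$ tasks to $(1-\varphi)q$ processors and $\lfloor k\rfloor+1$ tasks to the others. Then

$$d_I\ge-q\min\{\varphi x,\ (1-\varphi)(1-x)\}.$$

With this bound inserted, the left side of Eq. 12 is concave in $x$ on $[0,1-\varphi]$ and on $[1-\varphi,1]$, and it vanishes at $x=0$. By Eqs. 6 and 11 and $\varphi\ln(1/\varphi)\le1-\varphi$, it is at least $s\,[(\varepsilon-\delta)k-O(\ln k)]$ at $x=1-\varphi$ and at $x=1$. So Eq. 12 holds, which proves (B).

In summary, with many processors the phase transition depends on the entropy of the parts of a schedule as well as that of the whole. The annealed count is exact while each processor has many more than $\ln^2N$ tasks. Below that scale it must be multiplied by $\Phi$, and below $\ln N$ tasks the fractional part of $N/q$ can change the exponent of the threshold. Our argument does not cover fixed or slowly growing $q$, and in (B) it locates the threshold only up to a factor $e^{o(k)}$. It also gives no efficient algorithm. It would be interesting to know how close to $M_c$ perfect schedules can be found in polynomial time.

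---

[1] M. R. Garey and D. S. Johnson, *Computers and Intractability* (Freeman, 1979).

[2] I. P. Gent and T. Walsh, in *Proc. ECAI-96* (Wiley, 1996), p. 170.

[3] H. Bauke, S. Mertens and A. Engel, Phys. Rev. Lett. **90**, 158701 (2003).

[4] S. Mertens, Phys. Rev. Lett. **81**, 4281 (1998).

[5] C. Borgs, J. Chayes and B. Pittel, Random Struct. Alg. **19**, 247 (2001).

[6] H. Bauke, S. Franz and S. Mertens, *Number partitioning as random energy model*, arXiv:cond-mat/0402010.

[7] A. Bovier and I. Kurkova, *Poisson convergence in the restricted k-partitioning problem*, arXiv:cond-mat/0409532.

[8] B. Pittel, *Perfect partitions of a random set of integers*, arXiv:2210.00656.

[9] J. Kahn and G. Kalai, Combin. Probab. Comput. **16**, 495 (2007).

[10] D. Achlioptas and Y. Peres, J. Amer. Math. Soc. **17**, 947 (2004).

[11] A. M. Frieze, Discrete Math. **81**, 171 (1990).

[12] V. Rödl, A. Ruciński and E. Szemerédi, Combin. Probab. Comput. **15**, 229 (2006).

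[13] T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed. (Wiley, 2006), Sec. 11.1.

[14] C. McDiarmid, in *Surveys in Combinatorics* (Cambridge University Press, 1989), p. 148.

[15] G. S. Lueker, Random Struct. Alg. **12**, 51 (1998).

[16] A. da Cunha, F. d'Amore, F. Giroire, H. Lesfari, E. Natale and L. Viennot, *Revisiting the Random Subset Sum problem*, arXiv:2204.13929.

[17] R. E. Barlow and F. Proschan, *Statistical Theory of Reliability and Life Testing* (Holt, Rinehart and Winston, 1975).
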